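\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{a4}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newenvironment{ex}{\begin{example}\rm}{\end{example}}
\newenvironment{rem}{\begin{remark}\rm}{\end{remark}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Spheres with infinitely many common tangents]
      {Spheres in $\R^n$ with infinitely many common tangent lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
 We determine, in every dimension $n\geq4$, which point sets are the centres of
 spheres with infinitely many common complex tangent lines.
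 When the centres span $\R^n$ or are in general position in a hyperplane, the
 answer is the same for real lines: some orthogonal projection to $\C^2$ must
 carry the centres into a complex parabola.
 We find the radii for general centres of this kind, give the full list of
 possible centres for real lines in $\R^4$, and show that every real projective
 variety is the set of common tangents to some spheres.
\end{abstract}

\maketitle

\section*{Introduction}

We classify the sets of centres of spheres in $\R^n$ that have infinitely many
common tangent lines.
In $\R^3$ the degenerate configurations of spheres and lines are known.
Theobald~\cite{Th} treated one sphere and three lines,
Megyesi, Sottile and Theobald~\cite{MSTh} two spheres and two lines, and
Megyesi and Sottile~\cite{MS} three spheres and one line.
Four spheres with infinitely many real common tangents have collinear centres.
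This is due to Macdonald, Pach and Theobald~\cite{MPT} for equal radii and to
Borcea, Goaoc, Lazard and Petitjean~\cite{BGLP} in general.

These questions come from computational geometry; see the
survey~\cite{STh08}.
The corresponding question in $\R^n$ arises when one fits a line to a set of
points so as to minimise the largest distance.
Sottile and Theobald~\cite{STh02} showed that $2n{-}2$ spheres whose centres
span $\R^n$ have at most $3\cdot2^{n-1}$ common tangents, provided that the
number of complex tangents is finite.
We know of no earlier description, for any $n\geq4$, of when this proviso fails.

The theorem in $\R^3$ suggests that infinite families of tangents come from
rotation about a flat containing the centres.
This is false already in $\R^4=\C^2$.
There, all the spheres with centre $(z,z^2)$ and radius $|z|^2+\frac14$ are
tangent to each of the lines
\[
   \bigl\{(se^{it},\,-\tfrac14e^{2it})\ :\ s\in\R\bigr\},\qquad t\in\R\,.
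\]
We show that this example accounts for all centres in general position, in
every dimension.
A {\it complex parabola} in $\R^n$, $n\geq4$, is a set congruent to
\[
   \cP\ =\ \{(z,w,\xi)\in\C\times\C\times\R^{n-4}\ :\ z^2=4cw\}
\]
for some $c>0$.
Call a finite set $X\subset\R^n$ {\it movable} if there are spheres of positive
radii, one centred at each point of $X$, with infinitely many real common
tangent lines.
Call it {\it complex movable} if this holds for lines in $\C^n$.

\begin{thm}\label{T:main}
 Let $n\geq4$.
 A finite set $X\subset\R^n$ is complex movable if and only if
 \begin{enumerate}
  \item[(i)] $X$ lies on a complex parabola, or
  \item[(ii)] $X$ lies in the union of a flat of codimension $2$ and a flat of
        codimension $3$ parallel to it.
 \end{enumerate}
 In case {\rm(i)}, $X$ is movable.
 In particular, suppose that $X$ affinely spans $\R^n$, or that $X$ has at least
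 $2n{-}2$ points, no $n$ of which lie in a flat of codimension~$2$.
 Then $X$ is movable if and only if it lies on a complex parabola.
\end{thm}

A set of type (ii) need not be movable over the reals.
In the first new dimension we decide exactly when it is.

\begin{thm}\label{T:four}
 A set of at least six points in $\R^4$ is movable if and only if it lies on a
 plane, on three parallel lines, on two skew lines that are not perpendicular,
 or on a complex parabola.
\end{thm}

For $n\geq5$ we do not know which sets of type (ii) are movable over the reals.

Theorem~\ref{T:main} puts no restriction on the radii, and we complement it in
three ways.
If $2n{-}2$ centres span $\R^n$ and lie on no complex parabola, then there are
exactly $3\cdot2^{n-1}$ complex tangents, with multiplicity, for {\it all} radii
(Corollary~\ref{C:count}).
For general centres on a complex parabola we find all radii that give
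infinitely many tangents (Theorem~\ref{T:radii}).
For special centres the family of tangents can be any real projective variety
(Theorem~\ref{T:universal}).
So the centres have a short classification in all dimensions, although the
families of tangents do not.

Our method is to follow a curve of tangents until the direction of the line
becomes isotropic.
Isotropic directions were used for four spheres in~\cite{BGLP}.
Similar boundary points give necessary conditions for the mobility of linkages,
where they are called bonds~\cite{GNS}, and we borrow that name.
The new point is that, for centres spanning $\R^n$, a bond is the same as a
complex parabola through them, and a single bond already produces a real family
of tangents.
Section~\ref{S:prelim} contains preliminaries and constructs the movable sets.
We prove Theorem~\ref{T:main} in Section~\ref{S:centres} and study the radii in
Section~\ref{S:radii}.
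The case analysis for Theorem~\ref{T:four} is left to Section~\ref{S:four}.

\section{Tangent lines and complex parabolas}\label{S:prelim}

For $x,y\in\C^n$ we write $x\cdot y=\sum x_iy_i$ and $x^2=x\cdot x$, and $|x|$
denotes the Hermitian norm.
A vector $v$ is {\it isotropic} if $v^2=0$.
The real and imaginary parts of an isotropic vector are orthogonal and of equal
length.

\subsection{Curves of tangents}
The line $\ell=\{p+sv\}\subset\C^n$ is tangent to the sphere with centre $x$ and
radius $r$ when
\[
   \bigl((x-p)\cdot v\bigr)^2\ =\ v^2\bigl((x-p)^2-r^2\bigr)\,.
\]
If $v$ is isotropic, this says that $x\cdot v=p\cdot v$, which confines the real
point $x$ to a flat of codimension 2.
Otherwise we normalise so that $v^2=1$ and $p\cdot v=0$.
The condition is then $f_\ell(x)=r^2$, where
\begin{equation}\label{E:distance}
   f_\ell(x)\ :=\ x^2-(x\cdot v)^2-2x\cdot p+p^2\,.
\end{equation}
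For a real line, $f_\ell(x)$ is the squared distance from $x$ to $\ell$.

A {\it curve of tangents} for $X$ is an irreducible algebraic curve $\sigma$ of
normalised pairs $(v,p)$ along which $f_\ell(x)$ is constant for every
$x\in X$.
We call $\sigma$ {\it real} if it contains infinitely many real lines.
If $X$ is complex movable and lies in no flat of codimension 2, then it has a
curve of tangents.
If $X$ is movable then it has a real one, since an infinite real algebraic set
contains a semialgebraic arc, whose Zariski closure is a curve.

\subsection{Complex parabolas}\label{S:parabola}
Fix $b\in\R^{n-4}$ and let $\ell_t\subset\C\times\C\times\R^{n-4}$ be the line
given by
\begin{equation}\label{E:lines}
   v\ =\ (e^{it},0,0)\,,\qquad p\ =\ (0,-ce^{2it},b)\,.
\end{equation}
Here $e^{it}$ stands for the vector $(\cos t,\sin t)$, so the definition also
makes sense for complex $t$.
For real $t$, \eqref{E:distance} gives
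\[
  f_{\ell_t}(z,w,\xi)\ =\ \tfrac12|z|^2+|w|^2+c^2+|\xi-b|^2
      -\tfrac12\Re\bigl((z^2-4cw)e^{-2it}\bigr)\,.
\]
On $\cP$ the last term vanishes and $|z|^2=4c|w|$.
Thus every $\ell_t$ is tangent to the sphere with centre $(z,w,\xi)\in\cP$ whose
radius is given by
\begin{equation}\label{E:radii}
   r^2\ =\ (|w|+c)^2+|\xi-b|^2\,.
\end{equation}
Hence every finite subset of a complex parabola is movable.

A {\it bond} of $X$ is a triple $(V,Y,\Pi)\in\C^n\times\C^n\times\C$ with
$V\neq0$ and
\begin{equation}\label{E:isotropic}
   V^2\ =\ V\cdot Y\ =\ Y^2\ =\ 0\,,
\end{equation}
such that the polynomial $q(x):=(x\cdot V)^2+2x\cdot Y-\Pi$ vanishes on $X$.
The bond is {\it regular} if $Y\notin\C V$.

\begin{lemma}\label{L:bond}
 A set $X\subset\R^n$ has a regular bond if and only if it lies on a complex
 parabola.
 If $(V,Y,\Pi)$ is a bond that is not regular, then $x\cdot V$ takes at most two
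 values on $X$, and $X$ lies in a hyperplane.
\end{lemma}

\begin{proof}
 The polynomial $z^2-4cw$ defines a regular bond of $\cP$, and the class of such
 polynomials is preserved by isometries.
 Conversely, given a regular bond, write $Y=\alpha V+W$ with $W\neq0$ and
 $W\cdot\overline V=0$.
 By~\eqref{E:isotropic}, $W^2=W\cdot V=0$.
 So the real and imaginary parts of $V$ and $W$ are four mutually orthogonal
 nonzero vectors.
 There are then Euclidean coordinates $(z,w,\xi)$ in which
 $x\cdot V=\lambda z$ and $x\cdot W=-\mu w$ with $\lambda,\mu>0$, and
 \[
    q\ =\ (\lambda z+\alpha)^2-2\mu w-\Pi-\alpha^2\,.
 \]
 After a translation this is a multiple of $z^2-4cw$.

 If $Y=\alpha V$, then $(x\cdot V+\alpha)^2$ is constant on $X$.
 The real-linear map $x\mapsto x\cdot V$ from $\R^n$ onto $\C$ therefore sends
 $X$ into a pair of points, and so into a real line.
\end{proof}

\subsection{Movable sets in a hyperplane}\label{S:examples}
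We now construct the other families in Theorems~\ref{T:main} and~\ref{T:four}.

\begin{ex}\label{X:complex}
 Every set of type (ii) is complex movable.
 Choose coordinates on $\R^3\times\R^{n-3}$ so that the two flats consist of the
 points $(0,s,0,\xi)$ and $(a,0,0,\xi)$, with $a$ fixed.
 For $t\in\C$ put
 \[
    v\ =\ (t,1,it,0)\,,\qquad
    p\ =\ \bigl(-\tfrac12at^2,\,0,\,-\tfrac12iat^2,\,b\bigr)\,.
 \]
 Then $v^2=1$ and $p\cdot v=0$.
 The function $f_\ell$ equals $|\xi-b|^2$ on the first flat and $a^2+|\xi-b|^2$
 on the second.
 As $n\geq4$, we can choose $b\in\R^{n-3}$ so that these values are positive on
 $X$.
\end{ex}

\begin{ex}\label{X:easy}
 A finite subset of a plane in $\R^4$ is movable: take a line parallel to the
 plane and disjoint from it, and rotate it about the plane.

 Three parallel lines in $\R^4$ have the form $T\times\R$, where $T\subset\R^3$
 has three points.
 The lines in $\R^3$ avoiding $T$ form a 4-dimensional family, so infinitely
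 many of them have the same three distances to the points of $T$.
 Placed in $\R^3\times\{0\}$, they show that finite subsets of $T\times\R$ are
 movable.
\end{ex}

\begin{ex}\label{X:skew}
 Two skew lines in $\R^4=\R\times\R^2\times\R$ may be written as
 $\{(\pm a,sd_\pm,0):s\in\R\}$ with $a>0$.
 If they are not perpendicular, there are $n_\pm\in\R^2$ with
 $n_\pm\cdot d_\pm=0$, $n_+\cdot n_->0$ and $|n_++n_-|=2a$.
 Put $m=(n_++n_-)/2$ and $u'=(n_+-n_-)/2a$.
 Then $|m|=a$, $|u'|<1$ and $m\pm au'=n_\pm$.
 Consider the real lines
 \[
    v=(t,u',\gamma)\,,\qquad p=(-m\cdot u',\,tm,\,0)\,,\qquad
    t^2+\gamma^2=1-|u'|^2\,.
 \]
 At the point $(\pm a,sd_\pm,0)$, the terms of $f_\ell$ that involve $t$ add up
 to $-2st\,d_\pm\cdot(m\pm au')=0$.
 The constant distances are positive, because for $\gamma\neq0$ the line meets
 $\{x_4=0\}$ only at $p$, which moves with $t$.
 So finite subsets of the two skew lines are movable.
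\end{ex}

\section{The centres}\label{S:centres}

It remains to show that a complex movable set $X$ is of type (i) or (ii).
A set in a flat of codimension 2 is of type (ii), so we may assume that the
affine span $H$ of $X$ is $\R^n$ or a hyperplane.
The arguments of this section hold for all $n\geq3$; when $n=3$ there are no
regular bonds.

Let $\sigma$ be a curve of tangents and place the origin in $H$.
Let $u$ and $y$ be the orthogonal projections of $v$ and $p$ to $H$, and put
$\pi=p^2$.
These are meromorphic functions on the compact Riemann surface of $\sigma$, and
$u$ does not depend on the origin.
By~\eqref{E:distance},
\begin{equation}\label{E:constant}
   (x\cdot u)^2+2x\cdot y-\pi\quad\text{is constant on $\sigma$ for each }x\in X.
\end{equation}
If $H$ is the hyperplane $\{x_n=0\}$, write $v=(u,\gamma)$ and $p=(y,h)$.
Then
\begin{equation}\label{E:normal}
   \gamma^2=1-u^2\,,\qquad h^2=\pi-y^2\,,\qquad \gamma h=-u\cdot y\,,
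\end{equation}
and therefore
\begin{equation}\label{E:identity}
   (u\cdot y)^2\ =\ (\pi-y^2)(1-u^2)\,.
\end{equation}

\subsection{The poles of a curve of tangents}

\begin{lemma}\label{L:pole}
 The function $u$ has a pole.
 At each pole, the leading coefficient of $u$ is the projection to $H$ of the
 vector $V$ of a bond of $X$.
\end{lemma}

\begin{proof}
 As $X$ contains an affine basis of $H$, we can solve~\eqref{E:constant} for $y$
 and $\pi$, obtaining polynomials of degree at most 2 in $u$.
 If $u$ were constant then so would be $y$ and $\pi$, and by~\eqref{E:normal}
 also $v$ and $p$.
 So $u$ has a pole.

 Let $\epsilon$ be a local parameter at a pole of order $k$.
 Then $y$ and $\pi$ are $O(\epsilon^{-2k})$.
 Using~\eqref{E:normal} when $H$ is a hyperplane, we obtain expansions
 \[
   v=\epsilon^{-k}(V+O(\epsilon))\,,\qquad
   p=\epsilon^{-2k}(Y+O(\epsilon))\,,\qquad
   \pi=\epsilon^{-2k}(\Pi+O(\epsilon))\,,
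 \]
 with $V\neq0$.
 The most singular terms of $v^2=1$, $p\cdot v=0$ and $p^2=\pi$
 give~\eqref{E:isotropic}.
 The coefficient of $\epsilon^{-2k}$ in~\eqref{E:constant} shows that $q$
 vanishes on $X$.
\end{proof}

If $H=\R^n$, then every bond is regular by Lemma~\ref{L:bond}, and so $X$ lies
on a complex parabola.

\subsection{The centres span a hyperplane}
Suppose that $H$ is a hyperplane and that $X$ lies on no complex parabola.
Then the bond at each pole of $u$ is not regular.
The function $x\cdot V$ is not constant on $H$, and it takes at most two values
on the spanning set $X$.
So it takes exactly two, and it maps $H$ onto a real line in $\C$.
Thus the leading coefficient of $u$ is a complex multiple of a real unit vector
$e\in H$, and $x\cdot e$ takes exactly two values on $X$.

We call $\pm e$ the {\it split} of the pole.
It divides $X$ into two {\it sides}, lying in parallel hyperplanes of $H$.
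A side is {\it full} if it affinely spans its hyperplane.
Write
\[
    u\ =\ te+u'\quad\text{with }u'\cdot e=0\,,\qquad M\ :=\ 1+|u'|\,.
\]
At the pole, $t\to\infty$ and $M=o(|t|)$.

\begin{lemma}\label{L:split}
 Let $X_0$ and $X_1$ be the sides of the split of a pole.
 Suppose that $X_0$ is full, and place the origin in $X_1$.
 Then, as we approach the pole,
 \begin{enumerate}
  \item[(a)] $x\cdot u'=o(M)$ for every $x\in X_1$, and
  \item[(b)] $(u')^2=1+o(M^2)$.
 \end{enumerate}
 If $u'$ is unbounded with leading coefficient $\beta$, then
 $(x\cdot\beta)^2$ agrees on $X_0$ with an affine function.
\end{lemma}

\begin{proof}
 Since $0\in X$, the function $\pi$ is constant.
 Write $y=y_1e+y'$ with $y'\cdot e=0$.
 The points of $X_0$ have the form $ae+x'$ with $x'\cdot e=0$ and $a\neq0$
 fixed.
 For such a point, \eqref{E:constant} says that
 \begin{equation}\label{E:side}
    (x'\cdot u')^2+2x'\cdot(y'+atu')+(a^2t^2+2ay_1)\quad\text{is constant.}
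 \end{equation}
 As $X_0$ is full, we can solve for $y'+atu'$ and $a^2t^2+2ay_1$ as polynomials
 of degree at most 2 in $u'$.
 Thus
 \begin{equation}\label{E:growth}
    y'\ =\ -atu'+O(M^2)\,,\qquad y_1\ =\ -\tfrac12at^2+O(M^2)\,.
 \end{equation}
 If $u'$ is unbounded, the most singular term of~\eqref{E:side} gives the last
 assertion of the lemma.

 For $x\in X_1$, the function $(x\cdot u')^2+2x\cdot y'$ is constant, so
 $x\cdot y'=O(M^2)$.
 By~\eqref{E:growth}, $x\cdot u'=O(M^2/|t|)=o(M)$, which is (a).

 For (b), rewrite~\eqref{E:identity} as
 \[
     y^2u^2-(y\cdot u)^2\ =\ y^2-\pi(1-u^2)\,.
 \]
 By~\eqref{E:growth}, the right side is $\frac14a^2t^4+O(|t|^2M^2)$.
 The left side is unchanged when $y$ is replaced by
 \[
     \tilde y\ :=\ y+\tfrac12at\,u\ =\ -\tfrac12at\,u'+O(M^2)\,.
 \]
 We have $\tilde y^2=\frac14a^2t^2(u')^2+O(|t|M^3)$, $u^2=t^2+O(M^2)$ and
 $\tilde y\cdot u=O(|t|M^2)$.
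 So the left side is $\frac14a^2t^4(u')^2+O(|t|^3M^3)$.
 Dividing by $\frac14a^2t^4$ gives $(u')^2=1+O(M^3/|t|)=1+o(M^2)$.
\end{proof}

\begin{cor}\label{C:split}
 The two sides of the split of a pole are not both full.
\end{cor}

\begin{proof}
 If they were, Lemma~\ref{L:split}(a) would give $u'=o(1+|u'|)$, and so
 $u'\to0$.
 This contradicts Lemma~\ref{L:split}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
 Sets of type (i) are movable by Section~\ref{S:parabola}, and sets of type (ii)
 are complex movable by Example~\ref{X:complex}.
 Conversely, let $X$ be complex movable and not of type (i).
 We have reduced to the case where $X$ spans a hyperplane and $u$ has a pole with
 a split.
 Its sides lie in two parallel flats of codimension 2 in $\R^n$.
 By Corollary~\ref{C:split}, one side lies in a proper subflat of its flat.
 So $X$ is of type (ii).

 For the last statement, note that a set of type (ii) lies in a hyperplane.
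 Also, if no $n$ points of $X$ lie in a flat of codimension 2 and $X$ has at
 least $n$ points, then no $n{-}1$ of them lie in a flat of codimension 3.
 Such a set of type (ii) has at most $(n-1)+(n-2)$ points.
\end{proof}

\section{The radii and the family of tangents}\label{S:radii}

In this section $X$ affinely spans $\R^n$, and $r_x$ is the radius of the sphere
centred at $x\in X$.

\subsection{The number of tangents}
We recall the equations of Sottile and Theobald~\cite[\S2]{STh02}.
For a line with unnormalised direction $v$ and $p\cdot v=0$, put $Y=v^2p$ and
$\Pi=v^2p^2$.
The tangency conditions become
\begin{equation}\label{E:system}
 \begin{array}{c}
   (x\cdot v)^2+2x\cdot Y-\Pi\ =\ (x^2-r_x^2)\,v^2\qquad(x\in X)\,,\\[4pt]
   Y\cdot v\ =\ 0\,,\qquad Y^2\ =\ \Pi\,v^2\,.
 \end{array}
\end{equation}
The equations for an affine basis in $X$ express $Y$ and $\Pi$ as real quadratic
forms in $v$.
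The others become $|X|-n-1$ quadrics, a cubic and a quartic, and they define a
scheme $S\subset\P^{n-1}$.
The points of $S$ with $v^2\neq0$ correspond to the common tangents, and the
multiplicity of a tangent means its multiplicity in $S$.

Let $B$ be the intersection of $S$ with the quadric $v^2=0$.
By~\eqref{E:system}, the scheme $B$ does not depend on the radii.
Its points are the bonds of $X$, up to the scaling
$(V,Y,\Pi)\mapsto(\lambda V,\lambda^2Y,\lambda^2\Pi)$, and all of them are
regular.

\begin{cor}\label{C:count}
 Let $X$ consist of $2n{-}2$ points that affinely span $\R^n$.
 If $X$ lies on no complex parabola, then for all radii there are exactly
 $3\cdot2^{n-1}$ complex common tangents, counted with multiplicity.
 Otherwise there are radii with infinitely many real common tangents.
\end{cor}

\begin{proof}
 In the first case $B$ is empty by Lemma~\ref{L:bond}.
 Then $S$ misses a hypersurface and so is finite.
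 By B\'ezout's Theorem its length is $2^{n-3}\cdot3\cdot4$.
 The second case is Section~\ref{S:parabola}.
\end{proof}

Here $B$ is defined by $n$ forms in $n$ variables, so a single resultant in the
centres decides which case holds.

\subsection{General centres on a complex parabola}

\begin{thm}\label{T:radii}
 Let $N\geq2n{-}2$, and let $X$ consist of $N$ points of $\cP$, chosen outside a
 suitable proper algebraic subset of $\cP^N$.
 Spheres centred at $X$ have infinitely many complex common tangents if and only
 if their radii are given by~\eqref{E:radii} for some $b\in\R^{n-4}$.
 All but finitely many of the tangents are then lines~\eqref{E:lines} with
 $t\in\C$.
\end{thm}

In particular, in $\R^4$ the radii are unique.

\begin{proof}
 Use $z,\bar z,\xi$ as coordinates on $\cP$, identifying its complexification
 with $\C^{n-2}$.
 The monomials of degree at most 2 in $z,\bar z,w,\bar w,\xi$ restrict to
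 multiples of distinct monomials, apart from the pairs $z^2,w$ and
 $\bar z^2,\bar w$.
 So the complex polynomials of degree at most 2 that vanish on $\cP$ form the
 span $\Lambda$ of $q_0:=z^2-4cw$ and $\bar q_0$.
 In particular $\cP$ spans $\R^n$, and so does a general $X$.

 We use the following count.
 Take an algebraic family, of dimension at most $2n-3$, of polynomials of degree
 at most 2 that are not in $\Lambda$.
 Each vanishes on at most a hypersurface of $\C^{n-2}$.
 The $N$-tuples on which some member vanishes therefore form a set of dimension
 at most $2n-3+N(n-3)<N(n-2)$.
 Hence no member vanishes on a general $X$.

 The triples $(V,Y,\Pi)$ satisfying~\eqref{E:isotropic} with $V,Y$ independent
 form a smooth variety $\mathcal B$ of dimension $2n-2$, as the three equations
 have independent differentials.
 Up to scaling it has dimension $2n-3$.
 By the count, the polynomial $q$ of any bond of a general $X$ lies in
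 $\Lambda$.
 Its quadratic part is a square, so $q$ is a multiple of $q_0$ or of $\bar q_0$.
 Thus $B$ has just two points, $[V_0]$ and $[\overline V_0]$, where
 $x\cdot V_0=z$.

 A tangent vector to $B$ at $[V_0]$ is given by a tangent vector
 $(\dot V,\dot Y,\dot\Pi)$ to $\mathcal B$ for which
 \[
    \dot q\ =\ 2z\,(x\cdot\dot V)+2x\cdot\dot Y-\dot\Pi
 \]
 vanishes on $X$.
 Up to scaling, the polynomials $\dot q$ arising from $\mathcal B$ also form a
 family of dimension at most $2n-3$.
 So for general $X$ we have $\dot q\in\Lambda$.
 Its quadratic part is divisible by $z$, so it is a multiple of $z^2$ and
 $\dot V\in\C V_0$.
 Hence $B$ is reduced at $[V_0]$, and by conjugation at $[\overline V_0]$.

 Now suppose that $S$ is infinite.
 As $B$ is finite, $S$ has dimension 1.
 Let $\Gamma$ be the union of its 1-dimensional components, with the reduced
 structure.
 The quadric $v^2=0$ cuts $\Gamma$ in a subscheme of $B$ of length
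 $2\deg\Gamma$.
 Therefore $\Gamma$ is the line through $[V_0]$ and $[\overline V_0]$.

 So for each $t$ there is a common tangent $\ell'_t$ with direction
 $v_t=(e^{it},0,0)$.
 Its point $p'_t=Y(v_t)$ is real when $t$ is real.
 Let $\ell_t$ be the line~\eqref{E:lines} with $b=0$, and let $p_t$ be its
 point.
 The affine function
 \[
    f_{\ell'_t}(x)-f_{\ell_t}(x)\ =\ -2x\cdot(p'_t-p_t)+(p'_t)^2-c^2
 \]
 is independent of $t$ on $X$, and hence on $\R^n$.
 So $b:=p'_t-p_t$ is a constant real vector, and $b\cdot p_t$ is constant.
 Also $b\cdot v_t=0$.
 Thus $b$ is orthogonal to the $z$-plane and the $w$-plane.
 The $\ell'_t$ are therefore the lines~\eqref{E:lines}, and the radii are given
 by~\eqref{E:radii}.
 The converse was shown in Section~\ref{S:parabola}.
\end{proof}

\subsection{Special centres}
For special centres on a parabola, other radii and other families of tangents
can occur.
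Indeed, every conceivable family does.

\begin{thm}\label{T:universal}
 Let $W$ be a real projective variety with a real point.
 There is an $n$ with the following property.
 For every $N\geq2n{-}2$ there are $N$ spheres in $\R^n$, with no $n{+}1$ centres
 in a hyperplane, whose real common tangents consist of a copy of $W(\R)$ and
 finitely many other lines.
 If $N>2n{-}2$, there are no other lines.
\end{thm}

\begin{proof}
 After a Veronese embedding, $W\subset\P^{k-1}$ is the zero set of a space $\cQ$
 of real quadratic forms.
 View $\cQ$ inside the space $E$ of real symmetric $k\times k$ matrices, with
 the inner product $\langle A,C\rangle=\operatorname{tr}AC$, and put
 $\R^n=\R^k\oplus E$.
 For a unit vector $v\in\R^k$, let $\ell_v$ be the line through
 $(0,\frac12vv^T)$ with direction $(v,0)$.
 The map $[v]\mapsto\ell_v$ is an embedding, since a line determines its
 direction.
 We have
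 \[
    f_{\ell_v}(x,K)\ =\ |x|^2+|K|^2+\tfrac14-v^T(xx^T+K)v\,.
 \]
 Let $Z$ be the set of points $(x,\,Q+\lambda I-xx^T)$ with $x\in\R^k$,
 $Q\in\cQ$ and $\lambda\in\R$.
 It is a polynomial image of a vector space $\R^d$, and it affinely spans
 $\R^n$.
 On $Z$, the functions $f_{\ell_v}$ with $[v]\in W(\R)$ all agree with
 $g:=|x|^2+|K|^2+\frac14-\lambda$.

 No other real line has this property.
 Indeed, suppose that a line with unit direction $(v,A)$ and nearest point
 $(p,C)$ has $f_\ell=g$ on $Z$.
 Then, for $K=Q+\lambda I-xx^T$,
 \[
   \bigl(x\cdot v+\langle A,K\rangle\bigr)^2+2x\cdot p+2\langle C,K\rangle
    -|p|^2-|C|^2\ =\ \lambda-\tfrac14
 \]
 identically in $x$, $Q$ and $\lambda$.
 The terms of degree 4 in $x$ give $A=0$.
 Those of degrees 1 and 2 in $x$ then give $p=0$ and $2C=vv^T$, and the terms in
 $Q$ give $v^TQv=0$.
 So the line is $\ell_v$ with $[v]\in W(\R)$.

 Choose $N$ general points of $Z$ as centres, with radii $\sqrt g$.
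 These radii are positive, and no $n{+}1$ centres lie in a hyperplane.
 The lines other than the $\ell_v$ with $[v]\in W(\R)$ form a semialgebraic set
 of dimension $2n-2$, and each of them satisfies $f_\ell=g$ only on a proper
 algebraic subset of $\R^d$.
 So the pairs consisting of such a line and $N$ centres in this subset form a set
 of dimension at most $2n-2+N(d-1)$.
 Its projection to $(\R^d)^N$ has finite general fibre if $N=2n-2$, and empty
 general fibre if $N>2n-2$.
\end{proof}

Nor does finiteness follow from assuming that the spheres are disjoint and
congruent.

\begin{ex}
 For every $N$ there are $N$ disjoint congruent balls in $\R^7$, with no eight
 centres in a hyperplane, that have infinitely many real common tangents.
 Let $\beta=1/(5N)$ and $\alpha=\sqrt{1-\beta^2}$.
 In $\R\times\C^3$ take the lines with $v=(\alpha,\beta e^{it},0,0)$ and
 $p=(0,0,e^{it},e^{2it})$.
 At the point $(s,\,z,\,-\alpha\beta sz,\,-\beta^2z^2/4)$ we find
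 \[
    f_\ell\ =\ 2+\beta^2s^2+\bigl(1-\tfrac12\beta^2+\alpha^2\beta^2s^2\bigr)|z|^2
        +\tfrac1{16}\beta^4|z|^4\,,
 \]
 which does not depend on $t$.
 For $\beta|s|<\sqrt2$, the equation $f_\ell=4$ determines $|z|>0$ as an analytic
 function of $s$.
 This gives a connected analytic surface of centres of spheres of radius 2.
 Comparing Fourier coefficients in $\arg z$ shows that it lies in no hyperplane,
 and hence neither does any open piece of it.
 Now choose general points on it with $s$ close to $5,10,\dots,5N$.
\end{ex}

\section{Dimension four}\label{S:four}

We prove Theorem~\ref{T:four}.
The four kinds of sets are movable by Section~\ref{S:parabola} and
Examples~\ref{X:easy} and~\ref{X:skew}.
Conversely, let $X\subset\R^4$ be a movable set of at least six points that does
not lie on a plane, on three parallel lines, or on a complex parabola.
We must show that $X$ lies on two skew lines that are not perpendicular.

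Let $\sigma$ be a real curve of tangents.
By Section~\ref{S:centres}, $X$ spans a hyperplane $H\cong\R^3$, the function $u$
has poles, and each pole has a split.
Since~\eqref{E:constant} has degree 2 in $x$, it holds along any line that
contains three points of $X$.

\subsection{Some split has no full side}
Then both sides lie on lines, which are skew because $X$ spans $H$.
Each line contains at least three points of $X$, since otherwise $X$ would lie on
three parallel lines.

Suppose that the lines are perpendicular, say $\{(a,s,0)\}$ and $\{(-a,0,s)\}$
with $a\neq0$, and write $u=(t,\alpha,\beta)$.
Comparing powers of $s$ in~\eqref{E:constant} shows that
\[
   \alpha\,,\quad\beta\,,\quad y_1\,,\quad y_2+a\alpha t\,,\quad
   y_3-a\beta t\,,\quad\pi-a^2t^2
\]
are constant, so $t$ is not.
Put $\kappa=1-\alpha^2-\beta^2$.
Real lines have $t^2\leq\kappa$, so $\kappa>0$.
Now $u\cdot y$ has degree at most 1 in $t$, while
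\[
   (\pi-y^2)(1-u^2)\ =\ (a^2\kappa t^2+\cdots)(\kappa-t^2)
\]
has degree 4.
This contradicts~\eqref{E:identity}.
So the lines are not perpendicular, as required.

From now on we assume that the split of every pole has a full side, and we derive
a contradiction.
By Corollary~\ref{C:split}, the other side lies on a line.

\subsection{All poles have the same split}\label{S:one}
Let $e$ be this split.
We first show that $u'$ is bounded at each pole.
If not, its leading coefficient $\beta$ is a nonzero vector in the complexified
plane $e^\perp\subset H$.
By Lemma~\ref{L:split}, $\beta$ is isotropic and orthogonal to $X_1$.
An isotropic vector in a plane is orthogonal to no nonzero real vector of that
plane, so $X_1=\{0\}$ and $X_0$ has at least five points.
Also $(x\cdot\beta)^2$ is affine on $X_0$.
Taking real and imaginary parts puts $X_0$ on two conics whose quadratic parts,
in suitable coordinates, are $x_1^2-x_2^2$ and $x_1x_2$.
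These conics have no common component, so they share at most four points, a
contradiction.

Thus $u'$ has no poles and is constant, and $(u')^2=1$ by
Lemma~\ref{L:split}(b).
Then $\gamma^2=1-u^2=-t^2$, so every real line of $\sigma$ has $t=0$.
As $t$ is not constant, $\sigma$ is not real, a contradiction.

\begin{rem}
 The same argument recovers the collinearity theorem of~\cite{BGLP}.
 Let $X\subset\R^3$ be movable and not collinear, with at least four points.
 By Section~\ref{S:centres}, $X$ consists of at least three collinear points and
 one further point, so it has only one split.
 The space $e^\perp\subset H$ is a line and has no nonzero isotropic vectors.
 So $u'$ is constant with $(u')^2=1$, and $\sigma$ is not real.
\end{rem}

\subsection{Two poles have different splits}
The two pairs of parallel planes meet in four parallel lines that cover $X$, and
each of these must contain a point of $X$.
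The collinear side of either split meets two of the four lines, so it consists of
one point on each.
Hence three of the lines carry a single point of $X$, and the fourth, $L$,
carries at least three.

Choose affine coordinates $\xi_1,\xi_2,\xi_3$ on $H$ in which the three points
are $(1,1,0)$, $(1,-1,0)$ and $(-1,1,0)$, and $L=\{\xi_1=\xi_2=-1\}$.
Place the origin at $\xi=0$ and write $\xi_i=x\cdot e_i$.
The two splits are multiples of $e_1$ and $e_2$.
Write
\[
    u\ =\ \lambda e_1+\mu e_2+m\,,\qquad m\in\C e_3\,,\qquad s:=\lambda+\mu\,.
\]
Condition~\eqref{E:constant} holds on all of $L$, which shows that $m$ is
constant.
It therefore also holds at the four points $(\pm1,\pm1,0)$, and the alternating
sum over these shows that $k:=\lambda\mu$ is constant.
Both $\lambda$ and $\mu$ have poles, so $k\neq0$.
On $X$ we have
\[
   (x\cdot u)^2\ =\ s^2-2k+2k\xi_1\xi_2-2s\,(x\cdot m)+(x\cdot m)^2\,.
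\]
Hence $y=sm+b$ with $b$ constant, and $\pi-s^2$ is constant.
All these constants are real, because $\sigma$ contains real lines.

Put $a_i=m\cdot e_i$ and $\alpha=1-m^2$.
With $\mu=k/\lambda$, equation~\eqref{E:identity} is an identity $D^2=AG$ between
the real Laurent polynomials in $\lambda$ given by
\begin{align*}
  A\ =\ \pi-y^2\ &=\ \alpha s^2-2(m\cdot b)\,s+\text{const}\,,\\
  G\ =\ 1-u^2\ &=\ -e_1^2\lambda^2-2a_1\lambda+(\alpha-2k\,e_1\cdot e_2)
                    -2a_2\mu-e_2^2\mu^2\,,\\
  D\ =\ u\cdot y\ &=\ a_1\lambda^2+(\cdots)\lambda
        +\bigl(k(a_1+a_2)+m\cdot b\bigr)+(\cdots)\mu+a_2\mu^2\,.
\end{align*}
The extreme coefficients give $a_i^2=-\alpha e_i^2$.
If $\alpha=0$, then $m$ is a unit vector orthogonal to $e_1$ and $e_2$, so
$u^2>1$ for every real $\lambda\neq0$.
This is impossible on a real line, so $\alpha<0$.

\begin{lemma}\label{L:proportional}
 The Laurent polynomials $A$ and $G$ are proportional.
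\end{lemma}

\begin{proof}
 Since $A=h^2$, it is positive at all but finitely many real lines of $\sigma$.
 It is negative for large real $\lambda$, so it has a zero of odd multiplicity.
 Write $A=\alpha(s-s_1)(s-s_2)$; then $s_1\neq s_2$.
 The factor $s-s_j=(\lambda^2-s_j\lambda+k)/\lambda$ has two simple zeros unless
 $s_j^2=4k$, when it has a double zero.
 So we may assume that $s_2^2\neq4k$.

 Since $AG$ is a square, $G$ vanishes at the simple zeros of $A$.
 If also $s_1^2\neq4k$, there are four of these and the lemma follows.
 Otherwise put $\lambda_0=s_1/2$, so that
 $s-s_1=(\lambda-\lambda_0)^2/\lambda$.
 Then $G/(s-s_2)$ must have a double zero, and so
 \[
    G\ =\ -(s-s_2)\,\frac{(n_1\lambda-n_2\lambda_0)^2}{\lambda}\,,\qquad
    D\ =\ \rho\,(s-s_2)\,
       \frac{(\lambda-\lambda_0)(n_1\lambda-n_2\lambda_0)}{\lambda}\,,
 \]
 for some constants with $n_i^2=e_i^2$ and $\rho^2=-\alpha$.
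 The extreme coefficients of $D$ give $a_i=\rho n_i$.
 The coefficients of $\lambda$ and $\mu$ in $G$ then give
 \[
    2n_2\lambda_0+s_2n_1\ =\ -2\rho\ =\ 2n_1\lambda_0+s_2n_2\,.
 \]
 Thus $(n_1-n_2)(s_2-s_1)=0$, so $n_1=n_2$ and $G=-n_1^2(s-s_1)(s-s_2)$.
\end{proof}

By Lemma~\ref{L:proportional}, $A=\theta^2G$ and $D=\theta G$ for a constant
$\theta\neq0$.
The extreme coefficients give
\[
   e_1^2=e_2^2\,,\qquad a_1=a_2=-\theta e_1^2\,,\qquad \alpha=\theta a_1\,.
\]
The coefficient of $\lambda$ in $A=\theta^2G$ gives
$m\cdot b=\theta^2a_1=\theta\alpha$.
The constant term of $D=\theta G$ now reads
\[
    -2k\theta e_1^2+\theta\alpha\ =\ \theta\alpha-2k\theta\,e_1\cdot e_2\,.
\]
So $e_1\cdot e_2=e_1^2=e_2^2$, which means that the real vectors $e_1$ and $e_2$
are equal.
This contradiction completes the proof of Theorem~\ref{T:four}.\hfill$\Box$

\begin{thebibliography}{9}

\bibitem{BGLP}
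C.~Borcea, X.~Goaoc, S.~Lazard and S.~Petitjean,
\emph{Common tangents to spheres in $\R^3$},
Discrete Comput. Geom. \textbf{35} (2006), 287--300.
See also \emph{On tangents to quadric surfaces}, arXiv:math/0402394.

\bibitem{GNS}
M.~Gallet, G.~Nawratil and J.~Schicho,
\emph{Bond theory for pentapods and hexapods},
J. Geom. \textbf{106} (2015), 211--228.

\bibitem{MPT}
I.~G. Macdonald, J.~Pach and T.~Theobald,
\emph{Common tangents to four unit balls in $\R^3$},
Discrete Comput. Geom. \textbf{26} (2001), 1--17.

\bibitem{MS}
G.~Megyesi and F.~Sottile,
\emph{The envelope of lines meeting a fixed line and tangent to two spheres},
Discrete Comput. Geom. \textbf{33} (2005), 617--644.

\bibitem{MSTh}
G.~Megyesi, F.~Sottile and T.~Theobald,
\emph{Common transversals and tangents to two lines and two quadrics in $\P^3$},
Discrete Comput. Geom. \textbf{30} (2003), 543--571.

\bibitem{STh02}
F.~Sottile and T.~Theobald,
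\emph{Lines tangent to $2n-2$ spheres in $\R^n$},
Trans. Amer. Math. Soc. \textbf{354} (2002), 4815--4829.

\bibitem{STh08}
F.~Sottile and T.~Theobald,
\emph{Line problems in nonlinear computational geometry},
Surveys on Discrete and Computational Geometry, Contemp. Math. \textbf{453},
Amer. Math. Soc., 2008, pp.~411--432.

\bibitem{Th}
T.~Theobald,
\emph{An enumerative geometry framework for algorithmic line problems in $\R^3$},
SIAM J. Comput. \textbf{31} (2002), 1212--1228.

\end{thebibliography}

\end{document}
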